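\documentclass[12pt]{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Model reduction for coupled oscillators with drifters:\\ error bounds for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove error bounds, valid for all times, for collective coordinate reductions of the finite noiseless Kuramoto model in which a positive fraction of the $N$ oscillators drifts and the mean field is not stationary. The drifters may have arbitrary phases and any frequency density below Kuramoto's synchronisation threshold. We show that fast drifters can be eliminated for every initial condition, whatever the dynamics of the other oscillators. For any $\kappa>0$, once the frequency separation is large enough, the mean square error is $\mathcal O(N^{-1+\kappa})$ plus a term exponentially small in the separation. If the other oscillators form $n$ well separated clusters, the network reduces with the same accuracy to an $n$-dimensional differential equation. For a standing wave of two clusters with drifters between them the exponential term is absent, so the reduction becomes exact as $N\to\infty$ even in infinite time averages. The density threshold is optimal, and the power of $N$ is optimal up to $\kappa$.
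\end{abstract}

{\bf Pacs numbers: 05.45.Xt, 89.75.-k, 89.75.Fb}

\begin{quotation}
A partially synchronised network consists of a few clusters and many oscillators that belong to none of them. Reduced models either discard these drifters or replace them by an average. In a finite network, however, the drifters can realign again and again, and they feed back on each other and on the clusters. We prove that, when their frequencies are separated from those of the clusters, a suitable average describes them for most of the time, however long one waits.
\end{quotation}

\section{Introduction}

Large networks of oscillators often behave as if they had few degrees of freedom \cite{Kuramoto,Strogatz}. Exact reductions exist for identical oscillators \cite{WS,MMS} and in the thermodynamic limit \cite{OA}. For finitely many non-identical oscillators, Gottwald \cite{G15} introduced collective coordinates, describing a synchronised cluster by one variable and a standing wave of two clusters by two. That paper leaves open the rigorous justification of the method, its extension to several clusters, and the inclusion of the drifters.

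The method has since been extended to general topologies \cite{HG}, to several clusters and collective chaos \cite{SG19}, and to a more accurate arcsine ansatz \cite{SG20}. Closest to our work, Yue, Smith and Gottwald \cite{YSG} included the drifters around a single cluster through their stationary densities. The fluctuations about this average have been modelled as a Gaussian process \cite{YG,OG}. These reductions are supported by simulations and come without error bounds.

Rigorous results are of two kinds. In the thermodynamic limit, stability of partially locked states and attraction to the Ott--Antonsen manifold are known \cite{DFG,DF}, but the standard passage to finite $N$ holds only for times of order $\log N$ \cite{Lancellotti}. For finite $N$, clusters are known to persist forever \cite{DSA,HR,BW}. There the drifters are treated as a bounded disturbance, so at a fixed fraction of drifters the bounds do not improve with $N$. The missing step is a version of a problem posed by Kopell \cite{Strogatz}: to show that the mean field stays within about $N^{-1/2}$ of its predicted value for most of the time.

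We take this step for time-dependent collective motion, when the drifters are separated in frequency from the clusters. We construct $n$ collective coordinates $\psi$, a vector field $X$ and a profile $\hat\varphi$ such that the cluster phases $\varphi$ and the complex order parameter $Z$ satisfy
\[
\limsup_{T\to\infty}\frac1T\int_0^T\Big(|\dot\psi-X(\psi)|_\infty^2+|\varphi-\hat\varphi(\psi)|_\infty^2+|Z-\hat Z(\hat\varphi(\psi))|^2\Big)dt\le \frac{C}{N^{1-\kappa}}+Ce^{-cW/A}.
\]
Here $\hat Z$ is the reduced order parameter and $W/A$ measures how much faster the drifters are than the clusters (Theorem~\ref{t.multi}). The elimination of the drifters requires no assumption on the initial phases or on the dynamics of the other oscillators, which may be chaotic (Theorem~\ref{t.fast}). For a standing wave with drifters between the two clusters there is no exponential term (Theorem~\ref{t.bi}). All three results follow from Theorem~\ref{t.main}, which bounds the error of a reduced model by the residual of its ansatz, with a constant independent of $N$ and $T$.

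Section~\ref{sec-model} states the model and the assumptions. Section~\ref{sec-coll} sets up the reduction and proves the general error bound. Section~\ref{sec-ex} applies it to three classes of frequency distributions, and Section~\ref{sec-sum} discusses its limitations.

\section{Kuramoto model}
\label{sec-model}

We consider the all-to-all Kuramoto model
\begin{equation}\label{e.kur}
\dot\varphi_j=\omega_j+\frac KN\sum_{l=1}^N\sin(\varphi_l-\varphi_j),\qquad j=1,\dots,N,
\end{equation}
and measure frequencies in units of $K$, so that $K=1$. With $z_j=e^{i\varphi_j}$, $Z=\frac1N\sum_jz_j$ and $r=|Z|$, it reads
\begin{equation}\label{e.ric}
\dot z_j=V_j(t,z_j),\qquad V_j(t,z)=i\omega_jz+\tfrac12\big(Z(t)-\bar Z(t)z^2\big).
\end{equation}
The flow $\Gamma_j^{s,t}$ of $V_j$ from time $s$ to time $t$ is a M\"obius automorphism of the unit disc \cite{MMS}. We say that $\Gamma(z)=e^{i\gamma}(z-a)/(1-\bar az)$ has \emph{distortion} $D=(1+|a|)/(1-|a|)$. On the closed disc
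\begin{equation}\label{e.mob}
D^{-1}\le|\Gamma'|\le D,\qquad|\Gamma^{(k)}|\le k!\,D^k,\qquad 1-|\Gamma(b)|^2=|\Gamma'(b)|(1-|b|^2),
\end{equation}
and both bounds on $|\Gamma'|$ are attained on the circle. For $|b|<1=|z|$ the Poisson kernel $\Po(b,z)=(1-|b|^2)/|z-b|^2$ satisfies $\Po(\Gamma b,\Gamma z)|\Gamma'(z)|=\Po(b,z)$.

We split the oscillators into a retained set $\Cl$ and a set $\D$ of drifters. Fix $\delta,\kappa\in(0,1)$. Throughout, $C$ and $c$ denote positive constants that depend at most on $\delta$ and $\kappa$.

\medskip\noindent
\textbf{Assumption (D).} For some $\eta>0$, the function $G(\zeta)=\frac1N\sum_{j\in\D}(\omega_j-\zeta)^{-1}$ satisfies
\[
\Im G(x+i\eta)\le2(1-\delta),\qquad|G(x+i\eta)|\le1/\delta\qquad\text{for all }x\in\mathbb R.
\]
The first inequality says that the density of the drifters, smoothed on the scale $\eta$, lies below Kuramoto's threshold $2/(\pi K)$. In the examples $\eta$ is about $1/N$. By the maximum principle, (D) remains true when $\eta$ is increased.

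\medskip\noindent
\textbf{Assumption (C).} The set $\Cl$ is the disjoint union of clusters $\Cl_1,\dots,\Cl_n$ with mean frequencies $\Omega_\nu$. For each $\nu$ there is $R_\nu>0$ such that the angles $\theta_l=\arcsin((\omega_l-\Omega_\nu)/R_\nu)$, $l\in\Cl_\nu$, satisfy
\[
R_\nu=\frac1N\sum_{l\in\Cl_\nu}\cos\theta_l,\qquad\cos\theta_l\ge\delta,\qquad\frac1N\sum_{l\in\Cl_\nu}\frac{\cos2\theta_l}{\cos\theta_l}\ge\delta,
\]
and $|\omega_j-\Omega_\nu|\ge\Delta$ for all $j\notin\Cl_\nu$.

\medskip
This is the known criterion for each cluster on its own to have a stable locked state \cite{AR,MS}, with a margin $\delta$. It is not needed in Theorems~\ref{t.main} and~\ref{t.fast}.

\section{Collective coordinate approach}
\label{sec-coll}

We reduce the network in two steps. First we express the mean field of the drifters through the retained phases $\varphi=(\varphi_l)_{l\in\Cl}$. Then we express $\varphi$ through one coordinate per cluster.

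\subsection{Ansatz for the drifters}

In the spirit of \cite{OA,YSG}, we replace a drifter of frequency $\omega$ by a Poisson density with mean $\beta$. We let $\beta=\beta(\varphi,\omega)$ depend on the retained phases. With $Z_\Cl=\frac1N\sum_{l\in\Cl}z_l$, this gives the closed model
\begin{equation}\label{e.red}
\dot\varphi_l=F_l(\varphi):=\omega_l+\Im\big(\hat Z(\varphi)e^{-i\varphi_l}\big),\qquad\hat Z(\varphi)=Z_\Cl+\frac1N\sum_{j\in\D}\beta(\varphi,\omega_j).
\end{equation}
Inserting the ansatz in \eqref{e.ric} leaves the residual
\begin{equation}\label{e.res}
\E(\varphi,\omega)=i\omega\beta+\tfrac12\big(\hat Z-\overline{\hat Z}\beta^2\big)-F\cdot\nabla_\varphi\beta .
\end{equation}
A true solution obeys
\begin{equation}\label{e.w}
\dot\varphi_l=F_l(\varphi)+\Im(we^{-i\varphi_l}),\qquad w=Z-\hat Z(\varphi)=\frac1N\sum_{j\in\D}\big(z_j-\beta(\varphi,\omega_j)\big).
\end{equation}
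So $w$ is the error both in the order parameter and in the equations of motion.

We allow two positions of the drifters, each with $W\ge1$:
\begin{itemize}
\item $|\omega_j|\ge W$ for all $j\in\D$, and then $\lambda(\omega)=2W/(3\omega)$;
\item $|\omega_j|\le W$ for all $j\in\D$, and then $\lambda(\omega)=2\omega/(3W)$.
\end{itemize}
Let $U=\{\omega\in\mathbb C:|\lambda(\omega)|<1\}$. The real numbers $\lambda_j=\lambda(\omega_j)$ satisfy $|\lambda_j|\le2/3$ and $|\lambda_j-\lambda_l|\le|\omega_j-\omega_l|$. An ansatz, defined for $\varphi$ in an open set, is \emph{$\varepsilon$-small} if $\beta$ and $\nabla_\varphi\beta$ are continuous and are holomorphic in $\omega\in U$, if $\E(\varphi):=\sup_{\omega\in U}|\E(\varphi,\omega)|$ is bounded, and if
\[
|\beta|\le\varepsilon,\qquad|v\cdot\nabla_\varphi\beta|\le\varepsilon|v|_\infty\quad\text{for all real }v.
\]

\begin{theorem}\label{t.main}
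There is $\varepsilon_0=\varepsilon_0(\delta,\kappa)>0$ with the following property. Assume (D) and let $\beta$ be $\varepsilon_0$-small. For every $T>0$ and every solution of \eqref{e.kur} whose retained phases stay in the domain of $\beta$,
\[
\frac1T\int_0^T|w|^2dt\le\frac CT\int_0^T\E(\varphi(t))^2dt+C\Big(\eta+\frac1T\Big)^{1-\kappa}.
\]
\end{theorem}

Nothing is assumed about the phases of the drifters or about resonances among them. The time average cannot be dropped, since the drifters may all be in phase at any given instant.

\subsection{Proof of the error bound}

Fix an integer $q\ge3/\kappa$, replace $\eta$ by $\eta+1/T$, and put $M=\eta^{-1/q}$. Since $|w|\le2$, we may assume that $\eta$ is so small that $M\ge\max(8,q)$. Let $\beta$ be $\varepsilon$-small with $\varepsilon\le1/4$.

In this subsection sums over $j$ and $l$ run over $\D$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\ell^2(\mathbb N)$, linear in the first argument, and $\|\cdot\|$ for the $L^2(0,T)$ norm of scalar or $\ell^2$-valued functions. Put
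\[
Y^2=\|\E\|^2+\log(1/\eta)+T\eta^{1-\kappa}.
\]
As $1/T\le\eta$, it suffices to prove $\|w\|\le CY$.

\paragraph{Two identities.}
Let $e(b)=(b^m)_{m\ge1}$, $e'(b)=(b^{m-1})_{m\ge1}$ and $e_1=(1,0,\dots)$. Define
\[
(\Lambda u)_m=u_m/m,\qquad(Bu)_m=\tfrac12(Zu_{m-1}-\bar Zu_{m+1}),\qquad u_0=0.
\]
The operator $B(t)$ is bounded and skew-adjoint. The weights $1/m$ that produce this structure are those of Dietert's energy method for the thermodynamic limit \cite{Dietert}.

Let $b(t)$ be a curve in the open disc with $\dot b=V_j(t,b)-P(t)$, and let $z(t)=\Gamma_j^{s,t}(z_0)$ with $|z_0|=1$. Then
\begin{align}
\Lambda\frac{d}{dt}e(b)&=(i\omega_j+B)e(b)+\tfrac12Ze_1-Pe'(b),\label{e.lin}\\
\frac d{dt}\log\Big(\Po(b,z)\,\big|(\Gamma_j^{s,t})'(z_0)\big|\Big)&=-2\Re\big\langle e(z)-e(b),Pe'(b)\big\rangle .\label{e.poi}
\end{align}
The first identity is the chain rule. The left side of the second vanishes if $P=0$, by the invariance of the Poisson kernel. The term containing $P$ comes from $\partial_{\bar b}\log\Po=\sum_m(z^m-b^m)\bar b^{m-1}$. Although $e(z)\notin\ell^2$, all pairings in which it appears converge absolutely.

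Along the solution put $\beta_j(t)=\beta(\varphi(t),\omega_j)$. By \eqref{e.res} and \eqref{e.w}, $\dot\beta_j=V_j(t,\beta_j)-P_j$, where $P_j$ is the value at $\omega_j$ of
\[
\tfrac12w+\E(\varphi,\omega)-\tfrac12\bar w\beta^2-\Im(we^{-i\varphi})\cdot\nabla_\varphi\beta .
\]
This is a bounded holomorphic function of $\lambda$ in the unit disc (a singularity at $\lambda=0$ is removable). Cauchy's estimate therefore gives an expansion
\begin{equation}\label{e.src}
S_j:=P_je'(\beta_j)=\tfrac12we_1+\sum_{k\ge0}\lambda_j^kS^{(k)},\qquad|S^{(k)}_m|\le C2^{-m}(\varepsilon|w|+\E),
\end{equation}
with $S^{(k)}(t)$ independent of $j$.

\paragraph{Almost orthogonality.}
The first lemma says that oscillators with different frequencies are almost orthogonal in time, whatever field drives them. It is modelled on the proof of the large sieve through Hilbert's inequality \cite{MV}.

\begin{lemma}\label{l.sieve}
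For each $j$ let $[0,T]$ be divided into $J_j$ intervals. On each of them let $y_j=e(b_j)-e(\tilde b_j)$, where $b_j,\tilde b_j$ are $C^1$ curves in the open disc, and define $g_j$ by $\Lambda\dot y_j=(i\omega_j+B)y_j+g_j$. Then, for all $|c_j|\le1$,
\[
\Big\|\frac1N\sum_jc_jy_j\Big\|^2\le\frac CN\sum_j\Big(J_j\log\frac1\eta+\eta\|y_j\|^2+\frac1\eta\|g_j\|^2\Big).
\]
\end{lemma}

\begin{proof}
We may take the $c_j$ real. Put $\omega_{jl}=\omega_j-\omega_l$ and $Q_{jl}=\Im\langle\Lambda y_j,y_l\rangle$. Since $\langle\Lambda e(b),e(\tilde b)\rangle=-\log(1-b\bar{\tilde b})$ has imaginary part in $(-\pi/2,\pi/2)$, we have $|Q_{jl}|\le2\pi$. Since $B$ is skew-adjoint,
\begin{equation}\label{e.pair}
\omega_{jl}\Re\langle y_j,y_l\rangle=\dot Q_{jl}-\Im\big(\langle g_j,y_l\rangle+\langle y_j,g_l\rangle\big)
\end{equation}
on each of at most $J_j+J_l$ intervals. The integrals of $\dot Q_{jl}$ over these intervals add up to at most $4\pi(J_j+J_l)$ in modulus.

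Write $(\eta-i\omega_{jl})^{-1}=p_{jl}+ih_{jl}$ with $p_{jl},h_{jl}$ real, so that $1=\eta p_{jl}+\omega_{jl}h_{jl}$. The matrices $p\pm ih$ have entries $\int_0^\infty e^{-\eta t\pm i\omega_{jl}t}dt$ and are positive semidefinite. Hence the operator norm of $h$ is at most that of $p$, which is at most $2N$ by (D) and the Schur test. Using (D) at all heights $y\ge\eta$,
\[
\frac1N\sum_l|h_{jl}|\le\frac2N\sum_l\int_\eta^\infty\frac{dy}{\omega_{jl}^2+y^2}\le2\int_\eta^\infty\min\Big(\frac2y,\frac1{y^2}\Big)dy\le C\log\frac1\eta .
\]
Expand the square, insert $1=\eta p_{jl}+\omega_{jl}h_{jl}$ and use \eqref{e.pair}. The result is at most
\[
\frac{2\eta}N\sum_j\|y_j\|^2+\frac{C\log(1/\eta)}N\sum_jJ_j+\frac4N\Big(\sum_j\|y_j\|^2\Big)^{1/2}\Big(\sum_j\|g_j\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\paragraph{Damped oscillators.}
We compare both $z_j$ and $\beta_j$ with the solution of
\[
\dot a_j=V_j(t,a_j)-\eta a_j,\qquad a_j(0)=\beta_j(0).
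\]
From $\frac d{dt}|a_j|^2=\Re(\bar Za_j)(1-|a_j|^2)-2\eta|a_j|^2$ and $|Z|\le1$ we get $1-|a_j|^2\ge\eta$. Put $I=\frac{2\eta}N\sum_j\|e(a_j)\|^2$.

\begin{lemma}\label{l.damp}
We have $\sqrt I\le(\sqrt{1-\delta}+C\varepsilon)\|w\|+CY$, and for $k\ge0$
\[
\Big\|\frac1N\sum_j\lambda_j^k\big(e(a_j)-e(\beta_j)\big)\Big\|\le C(3/4)^k(\|w\|+Y).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A=\Lambda\partial_t-B$ on $L^2(0,T;\ell^2)$, with zero initial condition. It is the direct sum of the maximal accretive operators $m^{-1}\partial_t$ plus a bounded skew-adjoint operator, so it is maximal accretive. Von Neumann's inequality \cite{SNF}, applied to the Cayley transform, states that $\|f(\mathcal A)\|\le\sup_{x\in\mathbb R}|f(ix)|$ for every rational $f$ bounded on the right half-plane. Applying it to $1+sf$ and letting $s\downarrow0$ gives $\Re\langle f(\mathcal A)u,u\rangle_{L^2}\le\sup_x\Re f(ix)\,\|u\|^2$.

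Let $\mathcal R_j=(\mathcal A+\eta-i\omega_j)^{-1}$. Accretivity gives $\eta\|\mathcal R_ju\|^2\le\Re\langle\mathcal R_ju,u\rangle_{L^2}$, and hence by (D)
\begin{equation}\label{e.R1}
\frac\eta N\sum_j\|\mathcal R_ju\|^2\le2(1-\delta)\|u\|^2 .
\end{equation}
Moreover,
\begin{equation}\label{e.R2}
\Big\|\frac1N\sum_j\lambda_j^k\mathcal R_j\Big\|\le\sup_x\Big|\frac1N\sum_j\frac{\lambda_j^k}{\omega_j-x+i\eta}\Big|\le\frac{(2/3)^k}\delta+2k(2/3)^{k-1}\le C(3/4)^k.
\end{equation}
For the middle inequality, let $\omega_l$ be the drifter frequency nearest to $x$, write $\lambda_j^k=\lambda_l^k+(\lambda_j^k-\lambda_l^k)$, and use $|\omega_j-\omega_l|\le2|\omega_j-x|$.

By \eqref{e.lin}, \eqref{e.src} and the Taylor expansion of $e(\beta)$ in $\lambda$,
\[
e(a_j)-e(\beta_j)=\mathcal R_j\big(S_j-\eta e(\beta_j)\big)=\mathcal R_j\Big(\tfrac12we_1+\sum_{k\ge0}\lambda_j^ku^{(k)}\Big),\qquad\|u^{(k)}\|\le C(\varepsilon\|w\|+Y).
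\]
The second claim follows from \eqref{e.R2}. The first follows from \eqref{e.R1}, Minkowski's inequality and $\eta\|e(\beta_j)\|^2\le\eta T\le Y^2$.
\end{proof}

\paragraph{The true drifters.}
Lemma~\ref{l.sieve} does not apply directly to $z_j$, which lies on the circle. We recover $z_j$ by extrapolation from solutions inside the disc, which we restart whenever the flow has become too distorted. Each restart costs a factor $\log(1/\eta)$. The same lemma shows that restarts are rare enough to pay for this, by a duality argument like that of the Kolmogorov--Seliverstov--Plessner theorem \cite{Zygmund}.

\begin{lemma}\label{l.mom}
For $k\ge0$ and $m\ge1$,
\[
\Big\|\frac1N\sum_j\lambda_j^k(z_j^m-\beta_j^m)\Big\|\le Cm^q(3/4)^k(\|w\|+Y).
\]
\end{lemma}

\begin{proof}
For each $j$ divide $[0,T]$ as follows. An interval starting at $t_0$ ends when the distortion of $\Gamma_j^{t_0,t}$ first reaches $M$, or at $T$. The number $J_j$ of intervals is finite because $|Z|\le1$. Put $J=\frac{\log(1/\eta)}N\sum_jJ_j$.

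\emph{Extrapolation.} On one such interval let $z(t)=\Gamma_j^{t_0,t}(z_0)$ with $|z_0|=1$, and define
\[
b^{(s)}(t)=\Gamma_j^{t_0,t}\big((1-sM^{-2})z_0\big),\qquad s=1,\dots,q.
\]
These curves solve $\dot b=V_j(t,b)$. By \eqref{e.mob}, $1-|b^{(s)}|^2\ge M^{-3}$, so $\eta|e(b^{(s)})|^2\le\eta^{1-\kappa}$. By \eqref{e.mob} and the Leibniz rule, the $q$th derivative of $x\mapsto\Gamma_j^{t_0,t}(xz_0)^m$ is at most $q!(mM)^q$ on $[0,1]$. Taking the $q$th finite difference with step $M^{-2}$ gives
\begin{equation}\label{e.ext}
\Big|z^m-\sum_{s=1}^q(-1)^{s-1}\binom qs\big(b^{(s)}\big)^m\Big|\le q!\,m^qM^{-q}=q!\,m^q\eta .
\end{equation}
Let $z_j^\pm(t)$ be any curves on the circle which solve $\dot z=V_j(t,z)$ on each interval and may jump between intervals. Then \eqref{e.ext} and Lemma~\ref{l.sieve} with $g_j=0$ give
\begin{equation}\label{e.pm}
\Big\|\frac1N\sum_j\lambda_j^k\big((z_j^+)^m-(z_j^-)^m\big)\Big\|\le Cm^q(2/3)^k(\sqrt J+Y).
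\end{equation}

\emph{Counting the restarts.} On every interval but the last, choose $z_j^\pm$ so that the derivative of the flow along $z_j^\pm$ has modulus $M^{\pm1}$ at the end of the interval. On the last interval take $z_j^+=z_j^-$. Integrate \eqref{e.poi} with $b=\beta_j$ for both curves and subtract. Since $3/5\le\Po(\beta_j,\cdot)\le5/3$ and $(5/3)^4<8\le M$,
\[
(J_j-1)\log M\le2\Re\int_0^T\big\langle e(z_j^-)-e(z_j^+),S_j\big\rangle\,dt .
\]
Sum over $j$, divide by $N$, insert \eqref{e.src}, and apply the Cauchy--Schwarz inequality and \eqref{e.pm} to each term $(k,m)$. As $\log(1/\eta)=q\log M$,
\[
J\le\log(1/\eta)+C(\|w\|+Y)(\sqrt J+Y).
\]
Therefore $\sqrt J\le C(\|w\|+Y)$.

\emph{Conclusion.} Let $b_j^{(s)}$ now be the interior solutions attached to the true drifter $z_j$. Apply Lemma~\ref{l.sieve} to $y_j=e(b_j^{(s)})-e(a_j)$, for which $g_j=\eta e(a_j)$. This gives
\[
\Big\|\frac1N\sum_j\lambda_j^ky_j\Big\|\le C(2/3)^k(\sqrt J+Y+\sqrt I).
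\]
The claim follows from \eqref{e.ext}, whose coefficients add up to one, and Lemma~\ref{l.damp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We bound the distortion of $\Gamma_j^{0,T}$ by means of $a_j$. This is a finite-time form of a standard relation between Lyapunov exponents and Weyl functions \cite{JM}.

Take $b=a_j$ in \eqref{e.poi}, so that $Pe'(b)=\eta e(a_j)$. Since $2\Re\langle e(z),e(a_j)\rangle=\Po(a_j,z)-1\ge-1$, the right side is at most $\eta(1+2|e(a_j)|^2)$. Also $\Po(a_j,\cdot)$ is at most $5/3$ at time $0$ and at least $\eta/4$ at time $T$. Hence the distortion $D_j$ of $\Gamma_j^{0,T}$ satisfies
\[
\log D_j\le2\eta\|e(a_j)\|^2+\eta T+C\log(1/\eta).
\]
Now integrate \eqref{e.poi} with $b=\beta_j$ and $z=z_j$, and use $|\Gamma'|\ge1/D_j$:
\[
\frac2N\sum_j\Re\int_0^T\big\langle e(z_j)-e(\beta_j),S_j\big\rangle\,dt\le I+CY^2 .
\]
By \eqref{e.w}, the term $\frac12we_1$ of \eqref{e.src} contributes exactly $\|w\|^2$ to the left side. By Lemma~\ref{l.mom}, the other terms contribute at most $C(\varepsilon\|w\|+Y)(\|w\|+Y)$ in modulus. With Lemma~\ref{l.damp} we obtain
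\[
\|w\|^2\le(1-\delta+C\varepsilon)\|w\|^2+CY\|w\|+CY^2 .
\]
For $C\varepsilon\le\delta/2$ this gives $\|w\|\le CY$.
\end{proof}

By Lemma~\ref{l.mom}, the bound of Theorem~\ref{t.main} also holds for the higher moments $\frac1N\sum_j(z_j^m-\beta_j^m)$, with an extra factor $m^{2q}$. In this sense the finitely many drifters have the phase distribution that the ansatz prescribes.

\subsection{Ansatz for the clusters}

Under (C) we write
\[
\varphi_l=\psi_\nu+\theta_l+x_l\quad(l\in\Cl_\nu),\qquad\sum_{l\in\Cl_\nu}x_l=0 .
\]
Then $(\psi,x)$ are coordinates on the tube $|x|_\infty<1$, and $\psi\in\T^n$ are the collective coordinates. The next lemma is the classical method of integral manifolds \cite{Hale}. We include its proof because we need constants independent of $N$. Lipschitz constants refer to maximum norms.

\begin{lemma}\label{l.torus}
There are $0<\varepsilon_1<\varrho<1/4$, depending only on $\delta$, such that the following holds under (C) if $\varepsilon\le\varepsilon_1$ and $\Delta\ge1/\varepsilon$.

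(a) Every solution of \eqref{e.kur} with $|x(0)|_\infty\le\varepsilon_1$ satisfies $|x(t)|_\infty\le\varrho$ for all $t\ge0$.

(b) Let $H$ be a complex function on the tube with modulus and Lipschitz constant at most $\varepsilon$, and consider
\[
\dot\varphi_l=\omega_l+\Im\big((Z_\Cl+H(\varphi)+w(t))e^{-i\varphi_l}\big),\qquad l\in\Cl .
\]
For $w=0$ there is an invariant torus $\hat\varphi_l(\psi)=\psi_\nu+\theta_l+\xi_l(\psi)$, where $\xi$ is $2$-Lipschitz and $|\xi|_\infty\le C\varepsilon\le\varrho$. For continuous $w$, along any solution that stays in $|x|_\infty\le\varrho$, the distance $d=|\varphi-\hat\varphi(\psi)|_\infty$ satisfies
\begin{equation}\label{e.iss}
d(t)\le Ce^{-ct}d(0)+C\int_0^te^{-c(t-s)}|w(s)|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $F^0$ be the vector field that keeps only the couplings within each cluster. It gives $\dot\psi_\nu=\Omega_\nu$ and $\dot x=Lx+\mathcal O(|x|_\infty^2)$, where
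\[
(Lx)_l=-R_\nu x_l\cos\theta_l+\frac1N\sum_{k\in\Cl_\nu}x_k\cos(\theta_k-\theta_l).
\]
The matrix $L$ is symmetric and annihilates vectors that are constant on each cluster. Within one cluster, subtract a constant from $x$ to obtain $y$ with $\sum y_l\cos\theta_l=0$. By the Cauchy--Schwarz inequality and (C),
\[
-x\cdot Lx=R_\nu\sum y_l^2\cos\theta_l-\frac1N\Big(\sum y_l\sin\theta_l\Big)^2\ge\delta\sum y_l^2\cos\theta_l\ge\delta^2\sum x_l^2 .
\]
So along $\dot x=Lx$ the sum in $(Lx)_l$ is at most $e^{-\delta^2t}|x(0)|_\infty$. As $R_\nu\cos\theta_l\ge\delta^2$, it follows that $|e^{tL}x|_\infty\le(1+t)e^{-\delta^2t}|x|_\infty$. With $c_0=\delta^2/2$, the norm $|x|_L=\sup_{t\ge0}e^{c_0t}|e^{tL}x|_\infty$ is equivalent to $|x|_\infty$ uniformly in $N$, and $e^{tL}$ contracts it by $e^{-c_0t}$.

(a) For $l\in\Cl_\nu$ put
\begin{equation}\label{e.nf}
\tilde\varphi_l=\varphi_l+\frac1N\sum_{j\notin\Cl_\nu}\frac{\cos(\varphi_j-\varphi_l)}{\omega_j-\omega_l}.
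\end{equation}
The correction is $\mathcal O(\varepsilon)$, and its time derivative cancels the couplings to all $j\notin\Cl_\nu$ up to $\mathcal O(\varepsilon)$. Thus $\dot{\tilde\varphi}=F^0(\tilde\varphi)+\mathcal O(\varepsilon)$, and the upper right derivative of $|\tilde x|_L$ is at most $-c_0|\tilde x|_L+C(|\tilde x|_L^2+\varepsilon)$. For small $\varepsilon_1$ this gives $|x(t)|_\infty\le C\varepsilon_1$. We choose $\varrho$ below, and then $\varepsilon_1\le\varrho/C$.

(b) Use \eqref{e.nf} with $j$ restricted to $\Cl\setminus\Cl_\nu$. This change of variables is $C\varepsilon$-close to the identity in $C^2$. In the new variables, with the tildes dropped,
\[
\dot\psi=(\Omega_\nu)_\nu+f(\psi,x)+\mathcal O(|w|),\qquad\dot x=Lx+g(\psi,x)+\mathcal O(|w|).
\]
Extend $f$ and $g$ from $|x|_\infty\le2\varrho$ to all $x$ by radial retraction. They then have Lipschitz constants at most $\mu=C\varrho$, and $|g|_\infty\le C(\varepsilon+\varrho|x|_\infty)$.

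For a $1$-Lipschitz function $\xi$, let $\psi(t)$ solve $\dot\psi=(\Omega_\nu)_\nu+f(\psi,\xi(\psi))$ with $\psi(0)=\psi_0$, and set
\[
(\mathcal S\xi)(\psi_0)=\int_{-\infty}^0e^{-tL}g\big(\psi(t),\xi(\psi(t))\big)\,dt .
\]
By Gronwall's inequality, two such solutions differ by at most $e^{2\mu|t|}u$, where $u=|\psi_0-\psi_0'|_\infty+\sup|\xi-\xi'|_\infty$. The two integrals therefore differ by at most $C\mu u/(c_0-2\mu)$. For small $\varrho$, $\mathcal S$ is a contraction of the set of $1$-Lipschitz functions. The graph of its fixed point is invariant, and the bound on $g$ gives $|\xi|_\infty\le C\varepsilon$.

Compare a forced solution, over a short time, with the unforced solution on the graph through the same $\psi$. This shows that the upper right derivative of $|x-\xi(\psi)|_L$ is at most $-(c_0-C\mu)|x-\xi(\psi)|_L+C|w|$, which gives \eqref{e.iss} for small $\varrho$. Undoing the change of variables turns the graph into a $2$-Lipschitz graph and changes $d$ by a bounded factor.
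\end{proof}

With $H=\hat Z-Z_\Cl$, the reduced model is the flow of \eqref{e.red} on this torus,
\begin{equation}\label{e.cc}
\dot\psi_\nu=X_\nu(\psi):=\frac1{|\Cl_\nu|}\sum_{l\in\Cl_\nu}F_l(\hat\varphi(\psi))=\Omega_\nu+\frac{NR_\nu}{|\Cl_\nu|}\sum_{\nu'}R_{\nu'}\sin(\psi_{\nu'}-\psi_\nu)+\mathcal O(\varepsilon).
\end{equation}
We measure its error along a true solution by
\[
\mathrm{Err}(T)=\frac1T\int_0^T\Big(|\dot\psi-X(\psi)|_\infty^2+|\varphi-\hat\varphi(\psi)|_\infty^2+|Z-\hat Z(\hat\varphi(\psi))|^2\Big)dt .
\]
By \eqref{e.w} the integrand is at most $C(d^2+|w|^2)$. If $|x(0)|_\infty\le\varepsilon_1$, Lemma~\ref{l.torus} and Young's inequality give
\begin{equation}\label{e.err}
\|d\|^2+T\,\mathrm{Err}(T)\le C(1+\|w\|^2).
\end{equation}

\section{Examples}
\label{sec-ex}

We first check the assumptions for frequencies sampled from a distribution. Let the drifters have a compactly supported Lipschitz density $g_\D$, whose integral is their share of the population, with $\max g_\D<2/\pi$. Its Cauchy transform $G_\infty$ is bounded in the upper half-plane, and $\Im G_\infty\le\pi\max g_\D<2$.

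For equiprobable frequencies, as used in \cite{G15}, integration by parts gives $G-G_\infty=\mathcal O(1/(N\eta))$ at height $\eta$. So (D) holds with $\eta=\mathcal O(1/N)$. For independent draws, each term of $G$ is bounded by $1/\eta$ and has variance $\mathcal O(1/\eta)$. Bernstein's inequality on a grid of spacing $\eta^3$ then gives (D) with $\eta=N^{-1}\log^2N$, with probability tending to one. The logarithms can be absorbed in $\kappa$.

Next consider a cluster that contains a fraction $p$ of the oscillators, with frequencies uniform on an interval of half-width $a<\pi p/4$. This is the whole range in which such a cluster locks. As $N\to\infty$, the equation for $R_\nu$ in (C) has a root $R>a$, and the last sum in (C) tends to $p\sqrt{1-a^2/R^2}>0$. Divided by $R$, that sum is the derivative of $R-\frac1N\sum\cos\theta_l$ at the root. The root is therefore simple and persists for large $N$, so the conditions on the cluster hold with $\delta$ independent of $N$.

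\subsection{Distributions with a band of fast native frequencies}

Here the retained oscillators are arbitrary.

\begin{theorem}\label{t.fast}
Assume (D). Let $|\omega_l|\le A$ on $\Cl$ and $|\omega_j|\ge W$ on $\D$, with $A\ge1$ and $W/A\ge C_0(\delta,\kappa)$. Then the iteration \eqref{e.iter} below yields an ansatz such that every solution of \eqref{e.kur} satisfies, for every $T>0$,
\[
\frac1T\int_0^T\Big(|Z-\hat Z(\varphi)|^2+|\dot\varphi-F(\varphi)|_\infty^2\Big)dt\le Ce^{-cW/A}+C\Big(\eta+\frac1T\Big)^{1-\kappa}.
\]
\end{theorem}

\begin{proof}
We truncate an asymptotic expansion optimally, following Neishtadt \cite{Neishtadt}. Put $\beta^{(0)}=0$ and $\beta^{(k+1)}=\mathcal T\beta^{(k)}$, where
\begin{equation}\label{e.iter}
\mathcal T\beta=\frac1{i\omega}\Big(F\cdot\nabla_\varphi\beta-\tfrac12\big(\hat Z-\overline{\hat Z}\beta^2\big)\Big)
\end{equation}
and $F,\hat Z$ are formed from $\beta$. The residual of $\beta$ is $i\omega(\beta-\mathcal T\beta)$.

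Extend all functions holomorphically in $\varphi$, reading $\overline{\hat Z}$ as $\overline{\hat Z(\bar\varphi)}$. For $y\le1$ let $[\beta]_y$ be the supremum of $|\omega\beta|$ over $|\Im\varphi|_\infty<y$ and $\omega\in U$. If $[\beta]_y\le4$, then $|\beta|\le6/W\le1$, $|\hat Z|\le e$ and $|F|_\infty\le9A$. Cauchy's estimate along the complex line in direction $v$ bounds $|v\cdot\nabla f|$ on the strip of width $y-s$ by $|v|_\infty s^{-1}\sup|f|$, in any dimension. Hence there is an absolute constant $C_1$ such that
\[
[\mathcal T\beta-\mathcal T\tilde\beta]_{y-s}\le\frac{C_1A}{Ws}\,[\beta-\tilde\beta]_y\qquad\text{if }[\beta]_y,[\tilde\beta]_y\le4,\quad0<s<y .
\]
Take $s=2C_1A/W$. Since $\beta^{(1)}=iZ_\Cl/(2\omega)$ has $[\beta^{(1)}]_1\le2$, induction gives
\[
[\beta^{(k+1)}-\beta^{(k)}]_{1-ks}\le2^{1-k},\qquad[\beta^{(k+1)}]_{1-ks}\le4\qquad\text{for }ks\le1/2 .
\]
Let $\beta=\beta^{(k)}$ with $k=\lfloor1/(2s)\rfloor$. This ansatz is $(12/W)$-small on the whole real torus, and $\E\le2^{1-k}\le4e^{-cW/A}$. Now apply Theorem~\ref{t.main} and \eqref{e.w}.
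\end{proof}

The first iterate gives $\hat Z=(1+\frac i{2N}\sum_\D\omega_j^{-1})Z_\Cl$. To leading order, therefore, the drifters induce a Sakaguchi phase lag among the retained oscillators.

The case $\Cl=\emptyset$, in which $\hat Z=0$, shows that two features of Theorems~\ref{t.main} and~\ref{t.fast} are optimal. First, the threshold $2/\pi$ cannot be raised. A Lipschitz density close to the uniform one of half-width slightly below $\pi/4$ has maximum slightly above $2/\pi$. As shown above, it has a locked solution with $r$ bounded away from zero.

Second, the exponent $1-\kappa$ cannot be replaced by one larger than $1$. The divergence of \eqref{e.kur} is $1-Nr^2$, and the Jacobian of the flow has mean one over the torus. By Jensen's inequality, the mean of $\frac1T\int_0^Tr^2dt$ over all initial phases is at least $1/N$ for every $T$.

\subsection{Multimodal distribution of native frequencies}

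If the slow oscillators form clusters, the two reduction steps combine.

\begin{theorem}\label{t.multi}
In the setting of Theorem~\ref{t.fast} assume also (C), with $\Delta$ and $W/A$ larger than a constant depending only on $\delta$ and $\kappa$. Then for every solution with $|x(0)|_\infty\le\varepsilon_1$ and every $T>0$, the $n$-dimensional model \eqref{e.cc} satisfies
\[
\mathrm{Err}(T)\le Ce^{-cW/A}+C(\eta+1/T)^{1-\kappa}.
\]
\end{theorem}

\begin{proof}
The function $H=\hat Z-Z_\Cl$ has modulus and Lipschitz constant at most $12/W$, so Lemma~\ref{l.torus} applies. For $T\ge1$ combine \eqref{e.err} with Theorem~\ref{t.fast}. For $T<1$ the claim holds because the integrand of $\mathrm{Err}$ is bounded.
\end{proof}

The cluster frequencies $\Omega_\nu$ may be resonant, and nothing is assumed about the flow of $X$.

\subsection{Bimodal distribution of native frequencies}

We now consider the standing wave \cite{Crawford,G15}. Two clusters, which need not be mirror images, have mean frequencies $\Omega_1=-\Omega$ and $\Omega_2=\Omega$, and the drifters lie between them. The harmonics of the wave lie near odd multiples of $\Omega$ and miss the drifters. This allows us to make the residual vanish on the invariant torus.

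\begin{theorem}\label{t.bi}
Assume (D), and (C) with $n=2$ and $\Omega_{1,2}=\mp\Omega$. Let $|\omega_j|\le\Omega/2$ on $\D$ and $\Omega\ge C_0(\delta,\kappa)$. Then there is an ansatz such that, for every solution with $|x(0)|_\infty\le\varepsilon_1$ and every $T>0$,
\[
\mathrm{Err}(T)\le C(\eta+1/T)^{1-\kappa}.
\]
The functions $v=X_2-X_1>0$ and $\hat r=|\hat Z\circ\hat\varphi|$ depend only on $\chi=\psi_2-\psi_1$. With $T_p=\int_0^{2\pi}d\chi/v$,
\[
\Big|\frac1T\int_0^Tr\,dt-\frac1{T_p}\int_0^{2\pi}\frac{\hat r}{v}\,d\chi\Big|+\Big|\frac{\chi(T)-\chi(0)}T-\frac{2\pi}{T_p}\Big|\le C\Big(\eta+\frac1T\Big)^{(1-\kappa)/2}.
\]
\end{theorem}

\begin{proof}
Here $W=\Delta=\Omega/2$ and $U=\{|\omega|<3\Omega/4\}$. We may assume $T\ge1$, since all the errors are bounded. Call a function \emph{equivariant} if it is multiplied by $e^{i\gamma}$ when all phases are shifted by $\gamma$. We look for an ansatz
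\[
\beta=\beta^\circ(\varphi,\omega)+b(\psi,\omega),\qquad\beta^\circ=\frac1N\sum_{l\in\Cl}\frac{z_l}{2i(\omega_l-\omega)},
\]
with $b$ equivariant. The modulus and Lipschitz constant of $\beta^\circ$ are at most $C/\Omega$. With $H=\hat Z-Z_\Cl$, substitution in \eqref{e.res} gives
\begin{equation}\label{e.Eb}
\E=\Sigma+i\omega b-F\cdot\nabla_\varphi b,\qquad\Sigma=\tfrac12H-\tfrac12\overline{\hat Z}(\beta^\circ+b)^2-\frac1N\sum_{l\in\Cl}\frac{\hat Z-\overline{\hat Z}z_l^2}{4i(\omega_l-\omega)} .
\end{equation}

\emph{The torus for a given mean field.} Let $\mathcal K$ be the set of equivariant functions $\sigma:\T^2\to\mathbb C$ with modulus and Lipschitz constant at most $1/\Omega$. It is convex, and compact in the supremum norm. For $\sigma\in\mathcal K$ put
\[
H=\frac1N\sum_{j\in\D}\beta^\circ(\varphi,\omega_j)+\sigma(\psi),
\]
and form $\hat Z=Z_\Cl+H$ and $F$ accordingly. Lemma~\ref{l.torus} provides a torus $\hat\varphi$. Applying \eqref{e.iss} from the distant past to orbits on a second invariant torus shows two things. The torus is unchanged by a common shift of the phases, and it depends continuously on $\sigma$ (treat the change in $\sigma$ as $w$).

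Hence $X=(-\Omega,\Omega)+\mathcal O(1)$ depends only on $\chi$. In the time $T_p=\pi/\Omega+\mathcal O(\Omega^{-2})$ both $\psi_1$ and $\psi_2$ advance, modulo $2\pi$, by the same angle $\gamma=\pi+\mathcal O(1/\Omega)$.

\emph{Solving $\E=0$ on the torus.} Equivariant functions of $\psi$ correspond to functions along one orbit with $b(t+T_p)=e^{i\gamma}b(t)$. For these, the equation $\dot b=i\omega b+\Sigma$ is equivalent to
\[
b(t)=\frac1{e^{i(\gamma-\omega T_p)}-1}\int_0^{T_p}e^{-i\omega s}\,\Sigma(t+s)\,ds .
\]
For $\omega\in U$ we have $|\omega T_p|\le3\pi/4+\mathcal O(1/\Omega)$, so the prefactor and the exponential are bounded. For $|b|\le1/\Omega$ both $\Sigma$ and $\partial_b\Sigma$ are $\mathcal O(1/\Omega)$. The right side is therefore a contraction of this ball. Its fixed point is holomorphic in $\omega$, depends continuously on $\sigma$, and satisfies $|b|\le C\Omega^{-2}$ and $|\dot b|\le C/\Omega$.

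Write $b=e^{i\psi_1}b_0(\chi)$. Since $\dot\chi\ge\Omega$, the function $b$ is $C^1$ in $\psi$ with gradient $\mathcal O(\Omega^{-2})$. For large $\Omega$, the map $\sigma\mapsto\frac1N\sum_\D b(\cdot,\omega_j)$ thus sends $\mathcal K$ continuously into itself. By Schauder's theorem it has a fixed point. For this $\sigma$, the mean field $\hat Z$ is the one generated by $\beta$ through \eqref{e.red}.

\emph{The error.} The ansatz is $(C/\Omega)$-small on the tube, and its residual vanishes on the torus. At fixed $\psi$, the expression \eqref{e.Eb} is Lipschitz in $x$ with constant $C/\Omega$. So $\E(\varphi)\le Cd/\Omega$. By Lemma~\ref{l.torus}(a), Theorem~\ref{t.main} and \eqref{e.err},
\[
\|w\|^2\le C\Omega^{-2}(1+\|w\|^2)+CT(\eta+1/T)^{1-\kappa}.
\]
For large $\Omega$ we absorb $\|w\|^2$ on the left, and \eqref{e.err} gives the bound on $\mathrm{Err}$.

\emph{The averages.} For $u=\hat r$ or $u=v$, put $\bar u=T_p^{-1}\int_0^{2\pi}(u/v)\,d\chi$. The bounded function $(u-\bar u)/v$ has a periodic primitive $\Psi$, and
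\[
\frac d{dt}\Psi(\chi)=u(\chi)-\bar u+\Psi'(\chi)\big(\dot\chi-v(\chi)\big).
\]
So the time average of $u(\chi)$ differs from $\bar u$ by at most $C(1/T+\mathrm{Err}^{1/2})$. The time averages of $r-\hat r(\chi)$ and $\dot\chi-v(\chi)$ are at most $C\,\mathrm{Err}^{1/2}$, and $\bar v=2\pi/T_p$.
\end{proof}

For two equal clusters, each containing a fraction $p$ of the oscillators, \eqref{e.cc} gives for $f=\chi/2$
\[
\dot f=\Omega-\frac{R^2}p\sin2f+\mathcal O(1/\Omega).
\]
The leading part has the form of the Adler equation obtained by projection in \cite{G15}. With the $\mathcal O(1/\Omega)$ term retained, the reduced equation gives the frequency and the mean order parameter of the finite network to within $\mathcal O(N^{-1/2+\kappa})$ in infinite time averages.

\section{Summary and Discussion}
\label{sec-sum}

We have shown that collective coordinate reductions of the Kuramoto model can be given error bounds that hold for all times and decrease with the size of the network. This addresses three of the questions left open in \cite{G15}: the reduction is rigorous, it covers any number of clusters, and it accounts for the drifters. Theorem~\ref{t.main} applies to any sufficiently small ansatz, so further reductions can be justified by computing a residual.

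The results have limits. We bound the mean square error in the reduced equations and the distance from the ansatz manifold. This does not mean that one reduced trajectory follows the true one forever, since phase errors can accumulate. Theorems~\ref{t.multi} and~\ref{t.bi} require the clusters, though not the drifters, to start near their locked profiles. The required frequency separation depends on $\kappa$, and we have not computed its size.

Most importantly, the drifters must be separated in frequency from the clusters. For the Gaussian peaks simulated in \cite{G15} there are oscillators at the edge of entrainment, which can repeatedly leave and rejoin a cluster, and these are not covered. We also do not know whether $\kappa$ can be removed, or whether the exponential term is necessary for three or more clusters. Finally, the proof uses the fact that all oscillators feel the same mean field, so other network topologies will need a further idea.

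\end{document}
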